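# Efficient Estimation and Bootstrap Inference for Laplacian Eigenvalues on an Unknown Manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a graph Laplacian are the usual estimates for the eigenvalues of a weighted Laplace operator on the manifold that supports the data. When the manifold is known and has dimension $d$, these parameters can be estimated efficiently if the sampling density has $s>d/4$ derivatives, and this threshold cannot be lowered in general. It has been open whether the same accuracy is attainable when the manifold is unknown, and whether graph Laplacians can attain it. We answer both questions affirmatively for every $d$ and every $s>d/4$. The estimator is a fixed linear combination of eigenvalues of graph Laplacians with a higher-order kernel, computed on subsamples. It is asymptotically normal around the true parameter with the efficient variance, and the bootstrap approximates its distribution at a polynomial rate in the Kolmogorov metric.

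## 1. Introduction

Laplacian eigenmaps and diffusion maps (Belkin and Niyogi, 2003; Coifman and Lafon, 2006) start from a graph that joins nearby observations. If the observations have a density $\rho$ on a $d$-dimensional manifold $M$, then the Laplacian of this graph approximates an operator

$$\mathcal Lu=-\rho^{-b}\operatorname{div}(\rho^a\nabla u),\tag{1}$$

with exponents $a,b$ determined by the normalization. The consistency of the resulting eigenvalue estimates is well established (García Trillos et al., 2020; Calder and García Trillos, 2022).

Inference for the eigenvalues $0=\lambda_1<\lambda_2\le\cdots$ of $\mathcal L$ is much less developed, although it is needed in tasks such as the following.

- *Choosing a representation.* The number of clusters or embedding coordinates is often read from the gaps $\lambda_{j+1}-\lambda_j$, so it matters how accurately these gaps are known.
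- *Comparing data sets.* The eigenvalues are invariant under isometries, and their reciprocals are relaxation times of a diffusion. They can therefore be compared across experiments, provided that error bars are available.

Chaubet and Divol (2025) determined what is possible when $M$ is known. For $a=b\ne0$ and densities of smoothness $s\ge2$, the minimax rate is $n^{-4s/(4s+d)}+n^{-1/2}$, and efficient estimators exist when $s>d/4$. Their estimators use the geometry of $M$, which is unavailable in practice. They conjectured that not knowing a smooth manifold costs nothing in the rate, and they asked whether graph Laplacians, after bias reduction, can attain the minimax rate for eigenvalues. More recently, Bae and Polonik (2026) left open whether a limit law centered at the true eigenvalue is possible on an unknown manifold.

### 1.1 Contributions

We settle these questions throughout the regime $s>d/4$. Let $\theta$ be a simple eigenvalue of $\mathcal L$, or the average of a separated group of eigenvalues. Theorem 1 gives an estimator $\tilde\theta$, depending only on the distances between observations, for which

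$$\tilde\theta-\theta=\frac1n\sum_{i=1}^n\big(\psi(X_i)-\mathbb E\psi(X_1)\big)+O_{L^2}(n^{-1/2-c}).$$

Here $c>0$, and $\psi$ is the influence function that is efficient when $M$ is known. Theorem 2 shows that the bootstrap gives valid confidence intervals for $\theta$. Both results hold for all real $a,b$.

The starting point is the argument of Yao and Lopes (2021) for high-dimensional PCA. They write the sample covariance matrix in the population eigenbasis and use Wielandt's inequality to replace its leading eigenvalues with diagonal entries. The error is quadratic in the off-diagonal block, and has relative order $\mathtt r/n$ up to logarithms, where $\mathtt r$ is the effective rank. Gaussian and bootstrap approximations are then inherited from a sample mean.

We apply the same block decomposition to a graph Laplacian with bandwidth $\epsilon$, measuring the off-diagonal block in an energy norm. At the population level this block has size $\epsilon^s$, so the bias is only $\epsilon^{2s}$. Heuristically, $\epsilon^{-d}$ plays the role of the effective rank, and sampling adds an error of order $1/(n\epsilon^d)$. Making both terms smaller than $n^{-1/2}$ would require $s>d/2$. To reach $d/4$, we show that the eigenvalue sum is a bounded holomorphic function of the sampling measure in a suitable weak norm. The sampling bias can then be expanded to any order and cancelled, even when $n\epsilon^d$ is an arbitrarily small power of $n$.

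### 1.2 Related work

For an unknown manifold and a general density, the best earlier eigenvalue rate that we know of is $n^{-2/(d+4)}$ up to logarithms (Cheng and Wu, 2022; García Trillos, Li and Venkatraman, 2025). The latter paper assumes $\rho\in C^{2,\alpha}$. At that smoothness, Theorem 1 gives $n^{-1/2}$ for $d\le8$, and a rate faster than $n^{-4/d}$ for $d>8$.

The closest distributional result is due to Li, García Trillos, Li and Suchan (2025). For $(a,b)=(2,1)$, they prove a central limit theorem for graph eigenvalues centered at their *expectations*, and they observe that its variance matches a Cramér–Rao bound. They also argue that the uncorrected eigenvalue should not admit centering at $\lambda_j$ in dimensions above three. Bae and Polonik (2026) obtain limit laws for normalized Laplacians with a centering that depends on the bandwidth.

Several of our tools come from earlier work. Wielandt's inequality was applied to random matrices by Eaton and Tyler (1991), and Wahl (2024) related graph Laplacians to empirical covariance operators. Negative Sobolev bounds for graph residuals appear in García Trillos, Li and Venkatraman (2025), and the Efron–Stein inequality is used by Li et al. (2025). The extension of a graph Laplacian to functions on $M$ follows von Luxburg, Belkin and Bousquet (2008). The doubling of smoothness in a kernel bias is familiar from quadratic functionals (Giné and Nickl, 2008). Our bias correction is the generalized jackknife (Schucany, Gray and Owen, 1971), which Koltchinskii (2022) analyzed for functionals of covariance operators.

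**Notation.** We write $dx$ for the volume measure of $M$, $\|\cdot\|_p$ for the norm of $L^p(dx)$, and $p'$ for the conjugate exponent. The norm $\|\cdot\|_{L^2}$ is applied to random variables. The space $C^s$ is the Hölder space, and $|x-y|$ is Euclidean distance. Positive constants $C,c$ may change from line to line. They may depend on $M$ and on the fixed parameters and kernels below, but not on $n$ or $\rho$.

## 2. Main results

Fix $a,b\in\mathbb R$. Let $u_1,u_2,\dots$ be eigenfunctions of (1) that are orthonormal for $\langle f,g\rangle=\int fg\rho^b\,dx$.

**Assumption 1 (Data-generating model).** There are fixed numbers $s>0$ and $A\ge1$, and fixed integers $2\le k_0\le k$, such that the following hold.

(a) The set $M$ is a compact connected $C^\infty$ submanifold of a Euclidean space, without boundary and of known dimension $d$. The observations $X_1,\dots,X_n$ are i.i.d. with law $\mu=\rho\,dx$.

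(b) The density satisfies $\|\rho\|_{C^s}\le A$ and $\inf\rho\ge1/A$, and $2s$ is not an integer.

(c) The gaps $\lambda_{k_0}-\lambda_{k_0-1}$ and $\lambda_{k+1}-\lambda_k$ are at least $1/A$.

**Remarks.** The restriction on $2s$ is harmless, because $s$ can be decreased slightly while keeping $s>d/4$. Ties among $\lambda_{k_0},\dots,\lambda_k$ are allowed. The parameter of interest and its influence function are

$$\theta=\frac1{k-k_0+1}\sum_{j=k_0}^k\lambda_j,\qquad \psi=\frac1{k-k_0+1}\sum_{j=k_0}^k\Big(a\rho^{a-1}|\nabla u_j|^2-b\lambda_j\rho^{b-1}u_j^2\Big).$$

**Assumption 2 (Kernels).** The functions $\eta,\omega:\mathbb R^d\to\mathbb R$ are smooth, radial, and supported in the unit ball. In addition:

(a) $\int\omega=1$, and $\int\omega(h)h^\alpha dh=0$ for $1\le|\alpha|<2s$.

(b) $\int\eta(h)h_1^2\,dh=2$, and $\int\eta(h)h^\alpha dh=0$ for $3\le|\alpha|<2s+2$.

(c) $\int\eta>0$, and $\Upsilon(\xi):=\int\eta(h)(1-\cos(h\cdot\xi))\,dh>0$ for all $\xi\ne0$.

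**Proposition 1.** *For every $d$ and $s$, there are kernels satisfying Assumption 2.*

**The estimator.** Identify the kernels with their radial profiles, and put

$$K(x,y)=\epsilon^{-d}\eta(|x-y|/\epsilon),\qquad W(x,y)=\epsilon^{-d}\omega(|x-y|/\epsilon),\qquad\kappa=a/2-1.$$

Given points $y_1,\dots,y_m$, let $q_i=\max\{1/n,\ m^{-1}\sum_jW(y_i,y_j)\}$, and define the graph Laplacian

$$(\hat Lf)_i=\frac{q_i^{\kappa+1-b}}{m\epsilon^2}\sum_{j=1}^mK(y_i,y_j)\,q_j^\kappa\,(f_i-f_j).\tag{2}$$

This matrix is self-adjoint for the weights $q_i^{b-1}$. Since $K$ may take negative values, we discard any eigenvalues below $-1$. List the others as $\hat\lambda_1\le\hat\lambda_2\le\cdots$, and set missing entries to zero. The *plain estimate* is the average of $\hat\lambda_{k_0},\dots,\hat\lambda_k$.

Fix an integer $N$, and drop fewer than $N!$ observations so that $N!$ divides $n$. For $l=1,\dots,N$, split the sample into $l$ consecutive blocks of equal size. Let $\hat\theta_l$ be the average of the $l$ plain estimates, all computed with the same $\epsilon$. The estimator is

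$$\tilde\theta=\sum_{l=1}^N(-1)^{l-1}\binom Nl\hat\theta_l.\tag{3}$$

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. Let $\epsilon=n^{-\beta}$ with $0<\beta<1/d$, and let $N\ge(2d+3)/(1-\beta d)$. Then*

$$\bigg\|\tilde\theta-\theta-\frac1n\sum_{i=1}^n\big(\psi(X_i)-\mathbb E\psi(X_1)\big)\bigg\|_{L^2}\le C\big(n^{-2s\beta}+n^{-1/2-c}\big).$$

*In particular, if $s>d/4$ and $1/(4s)<\beta<1/d$, then $n\,\mathbb E(\tilde\theta-\theta)^2=\operatorname{var}\psi(X_1)+O(n^{-c})$.*

**Remarks.** Along a path of densities $\rho(1+tg)$, the derivative of $\theta$ at $t=0$ is $\int\psi g\,d\mu$. Hence $\psi-\mathbb E\psi(X_1)$ is the efficient influence function in the model where $M$ is known, and $\tilde\theta$ is efficient when $s>d/4$ (van der Vaart, 1998, Lemma 25.23). Only a lower bound on $s$ is needed to tune the estimator. The linear expansion also gives joint normality for several eigenvalues.

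The threshold cannot be lowered in general. For $a=b\neq0$ and $2\le s<d/4$, Chaubet and Divol (2025) show that no estimator beats $n^{-4s/(4s+d)}$, even on a known flat torus. When $s\le d/4$, Theorem 1 gives the rate $n^{-2s/d+t}$ for any $t>0$. This does not match their lower bound, so we do not settle their conjecture in that range. We have also not optimized $N$ or the constants, and we make no claim about accuracy in small samples.

**Bootstrap approximation.** Let $\tilde\theta^\star$ be the estimator (3) computed from $n$ draws with replacement from the observations. It should be centered at the plain estimate $\hat\theta_1$, which is the target of the bias correction under resampling.

**Theorem 2.** *Under the conditions of Theorem 1, suppose that $\beta>1/(4s)$ and $\operatorname{var}\psi(X_1)\ge1/A$. Then the event*

$$\sup_{t\in\mathbb R}\Big|\mathbb P\big(\sqrt n(\tilde\theta-\theta)\le t\big)-\mathbb P\big(\sqrt n(\tilde\theta^\star-\hat\theta_1)\le t\,\big|\,X\big)\Big|\le Cn^{-c}$$

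*has probability at least $1-Cn^{-c}$. On this event, both distributions are within Kolmogorov distance $Cn^{-c}$ of $N(0,\operatorname{var}\psi(X_1))$.*

**Remarks.** Intervals built from the bootstrap quantiles therefore cover $\theta$ with error $O(n^{-c})$. The variance is automatically positive if $k_0=k$ and $a,b>0$. In that case, $\psi$ is negative where $u_k^2$ is largest, and nonnegative where $u_k$ vanishes.

# Supplementary Material

**Organization.** Section S1 constructs the kernels. Sections S2 and S3 bound the population error and the sampling error, and Section S4 combines these bounds. Section S5 contains the analytic lemmas, which do not rely on Sections S2–S4. Section S6 states the background results.

**Conventions.** The entries of (2) are bounded by a power of $n$, so we may assume that $n$ is large. The quantities $\theta$, $\psi$ and $\tilde\theta$ are each proportional to a difference of two partial sums, and each partial sum ends at a gap. It therefore suffices to treat $\lambda_1+\cdots+\lambda_k$ when $\lambda_{k+1}-\lambda_k\ge1/A$. In Sections S2 and S3, $\psi$ denotes the corresponding sum over $j\le k$.

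Put $\gamma=(1-\beta d)/(2d+3)$ and $p_0=4/\gamma>8$. Functions may be complex-valued, and all forms are bilinear. Constants $C_j$ may depend on the index $j$.

**Notation.** Let $B_x(r)=\{y\in M:|x-y|\le r\}$, and define

$$Df(x,y)=\frac{f(x)-f(y)}\epsilon,\qquad g^\#(x)=\sup_{B_x(\epsilon)}|g|,\qquad [f]_p^p=\epsilon^{-d}\iint_{|x-y|\le\epsilon}|Df|^p\,dx\,dy.$$

We use the three norms

$$\|f\|_{1,p}=\|f\|_p+[f]_p,\qquad\|f\|^\#_{0,p}=\|f^\#\|_p+\epsilon\|(\nabla f)^\#\|_p,\qquad\|f\|^\#_{1,p}=\|f^\#\|_p+\|(\nabla f)^\#\|_p.$$

Replacing the radius $\epsilon$ by a fixed multiple changes these norms by bounded factors. For $[f]_p$, this follows by inserting intermediate points and averaging over them. For $g^\#$, it follows from $|g(x)|^p\le C\epsilon^{-d}\int_{B_x(\epsilon)}(g^\#)^p$. That inequality and the mean value theorem also give

$$\|g\|_\infty\le C\epsilon^{-d/p}\|g^\#\|_p,\qquad\|f\|^\#_{0,p}\le C\big(\|f\|_p+\epsilon\|f\|^\#_{1,p}\big),\qquad\|f\|_{1,p}\le C\|f\|^\#_{1,p}.\tag{S.1}$$

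Let $S\phi(x)$ be the average of $\phi$ over $B_x(\epsilon)$ with respect to a smooth nonnegative bump function. Since $S$ preserves constants, Jensen's inequality gives

$$\|S\phi\|^\#_{1,p}\le C\|\phi\|_{1,p},\qquad\|\phi-S\phi\|_p\le C\epsilon[\phi]_p.\tag{S.2}$$

For a finite complex measure $\sigma$, define

$$\|\sigma\|_*=\sup\Big\{\epsilon^{-d}\Big|\int g\,d\sigma\Big|:\ g\in C^1\text{ is supported in some }B_x(\epsilon),\ |g|+\epsilon|\nabla g|\le1\Big\}.$$

For a complex measure $\nu$ close to $\mu$ in this norm, put $q_\nu=\int W(\cdot,y)\nu(dy)$. Using principal branches, define

$$\pi_\nu=q_\nu^\kappa\,\nu,\qquad\tau_\nu=q_\nu^{b-1}\nu,\qquad v_\nu=q_\nu^{b-1-\kappa},\qquad\deg_\nu=\int K(\cdot,y)\pi_\nu(dy).$$

The matrix (2) corresponds to the following operator on $C^1(M)$ and its two forms:

$$L_\nu f(x)=\frac1{\epsilon v_\nu(x)}\int K\,Df\,\pi_\nu(dy),\qquad\mathcal M_\nu(f,g)=\int fg\,d\tau_\nu,$$

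$$\mathcal E_\nu(f,g)=\frac12\iint K\,Df\,Dg\,d\pi_\nu\,d\pi_\nu=\mathcal M_\nu(L_\nu f,g).$$

Let $w=\rho^{a/2}$, and let $\mathcal E_0$ be the form obtained by replacing $\pi_\nu$ with $w\,dx$.

Finally, let $\ell=\lambda_k+1/(2A)$, and let $\Gamma$ be the circle with diameter $[-1,\ell]$. Lemma S5.4 shows that the following are well defined when $\|\nu-\mu\|_*$ is below a fixed radius $r_0$:

$$P_\nu=-\frac1{2\pi i}\oint_\Gamma(L_\nu-z)^{-1}dz,\qquad\Lambda(\nu)=\operatorname{tr}(L_\nu P_\nu).$$

Writing $f_j=P_\nu u_j$, let $G_\nu$ and $H_\nu$ be the $k\times k$ matrices with entries $\mathcal M_\nu(f_i,f_j)$ and $\mathcal E_\nu(f_i,f_j)$.

## S1. Proof of Proposition 1

Fix an integer $m>s$. Let $\varphi$ be a smooth radial probability density supported in the ball of radius $1/(m+1)$, and put $t(\xi)=1-\hat\varphi(\xi)$. Then $t\in(0,2)$ for $\xi\ne0$, and $t$ is an analytic function of $|\xi|^2$ with positive derivative at zero. Hence there is a polynomial $Q$ of degree at most $m$, with $Q(0)=0$ and $Q'(0)>0$, such that $Q(t(\xi))=|\xi|^2+O(|\xi|^{2m+2})$. After adding a large multiple of $t^{m+1}$, we may also assume that $Q>0$ on $(0,2]$.

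Define $\hat\eta=Q(1)-Q(t)$ and $\hat\omega=1-t^m$. These are polynomials in $\hat\varphi$ without constant term, so $\eta$ and $\omega$ are smooth, radial, and supported in the unit ball. Also, $\int\eta=Q(1)>0$ and $\Upsilon=Q(t)$. The moment conditions follow from the expansions at $\xi=0$. ∎

## S2. Population Approximation

**Theorem 3 (Population approximation).** *The projection $P_\mu$ has rank $k$, and*

$$G_\mu=I_k+O(\epsilon^{2s}),\qquad H_\mu=\operatorname{diag}(\lambda_1,\dots,\lambda_k)+O(\epsilon^{2s}).$$

*Consequently, $\Lambda(\mu)=\lambda_1+\cdots+\lambda_k+O(\epsilon^{2s})$.*

**Proof.** Put $e_j=u_j-P_\mu u_j$ for $j\le k$. The projection $P_\mu$ is orthogonal for $\mathcal M_\mu$ and commutes with $L_\mu$, so

$$(H_\mu)_{ij}=\mathcal E_\mu(u_i,u_j)-\mathcal E_\mu(e_i,e_j),\qquad(G_\mu)_{ij}=\mathcal M_\mu(u_i,u_j)-\mathcal M_\mu(e_i,e_j).$$

This is Wielandt's reduction to the leading block with a quadratic error. The error terms are $O(\epsilon^{2s})$ by Lemma S2.1, and the leading block is evaluated in Lemma S2.2. This proves the two expansions, and shows that the rank is at least $k$.

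Suppose that $f=P_\mu f$ is $\mathcal M_\mu$-orthogonal to $f_1,\dots,f_k$. Lemma S5.4 and (S.1) give $\|f\|^\#_{1,2}\le C(\|f\|_2+\epsilon\|f\|^\#_{1,2})$, and hence $\|\nabla f\|_2\le C\|f\|_2$. Next, $\mathcal M_\mu(f,u_j)=\mathcal M_\mu(f,P_\mu u_j)$, and the density of $\tau_\mu$ is $\rho^b+O(\epsilon^s)$. So Lemma S2.1 gives $|\langle f,u_j\rangle|\le C_j\epsilon^s\|f\|_2$ for every $j$. Taking $j_0$ large in (S.7), and then $\epsilon$ small, forces $f=0$.

Thus $f_1,\dots,f_k$ is a basis of the range of $P_\mu$, and $\Lambda(\mu)=\operatorname{tr}(G_\mu^{-1}H_\mu)$. ∎

### S2.1 Lemmas for population approximation

**Lemma S2.1.** *For every fixed $j$, we have $\|P_\mu u_j-1\{j\le k\}u_j\|_{1,2}\le C_j\epsilon^s$.*

**Proof.** By Lemma S5.1(i), the densities of $\pi_\mu$ and $\tau_\mu$ are within $C\epsilon^s$ of $w$ and $\rho^b$. In particular, Lemma S5.3 remains true with $\mathcal E_\mu$ in place of $\mathcal E_0$. For $r_j=(L_\mu-\lambda_j)u_j$, we also obtain

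$$\mathcal M_\mu(r_j,\phi)=\mathcal E_0(u_j,\phi)-\lambda_j\langle u_j,\phi\rangle+O(\epsilon^s\|\phi\|_{1,2}).$$

Write $\phi=S\phi+(\phi-S\phi)$. Apply Lemma S5.1(iii) to the first part and Lemma S5.1(iv) to the second. Together with (S.2), this gives

$$|\mathcal M_\mu(r_j,\phi)|\le C_j\epsilon^s\|\phi\|_{1,2}.\tag{S.3}$$

On $L^2(\tau_\mu)$, the operator $L_\mu$ is self-adjoint. It is the sum of a multiplication operator bounded below by $c\epsilon^{-2}$ and a compact smoothing operator. Its spectrum in $\{|z|\le\ell+2\}$ therefore consists of eigenvalues with smooth eigenfunctions. By Lemma S5.4, these eigenvalues are at distance at least $1/(4A)$ from $\Gamma$. Hence $R_z=(L_\mu-z)^{-1}$ is uniformly bounded on $L^2$ for $z\in\Gamma$.

Lemma S5.3 with $p=2$ now gives $\|R_zg\|_{1,2}\le C\|g\|_2$ for $g\in C^1$. Since $\mathcal M_\mu(R_zr_j,g)=\mathcal M_\mu(r_j,R_zg)$, the bound (S.3) yields $\|R_zr_j\|_2\le C_j\epsilon^s$. A second use of Lemma S5.3 and (S.3) gives $\|R_zr_j\|_{1,2}\le C_j\epsilon^s$. The result follows by integrating $R_zu_j=(u_j-R_zr_j)/(\lambda_j-z)$ over $\Gamma$. ∎

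**Lemma S2.2.** *For $i,j\le k$, we have $\mathcal M_\mu(u_i,u_j)=1\{i=j\}+O(\epsilon^{2s})$ and $\mathcal E_\mu(u_i,u_j)=\lambda_j1\{i=j\}+O(\epsilon^{2s})$.*

**Proof.** Let $e=q_\mu-\rho$. Lemma S5.1 gives $\|e\|_\infty\le C\epsilon^s$, and $|\int eF\,dx|\le C\epsilon^{2s}\|F\|_{C^s}$ for all $F\in C^s$. The density of $\tau_\mu$ is $\rho^b+(b-1)\rho^{b-1}e+O(\epsilon^{2s})$, which proves the first claim.

The density of $\pi_\mu$ is $w+\kappa\rho^\kappa e+O(\epsilon^{2s})$, so

$$\mathcal E_\mu(u_i,u_j)=\mathcal E_0(u_i,u_j)+\kappa\int\rho^\kappa e\,\Big(\int K\,Du_i\,Du_j\,w(y)\,dy\Big)dx+O(\epsilon^{2s}).$$

By Lemma S5.1(i), the inner integral is within $C\epsilon^s$ of the $C^s$ function $2w\nabla u_i\cdot\nabla u_j$. The middle term is therefore $O(\epsilon^{2s})$. Lemma S5.1(ii) evaluates the first term. ∎

## S3. Sampling Approximation

Define $\psi_\nu(y)=\frac d{dt}\Lambda(\nu+t\delta_y)\big|_{t=0}$. The next result allows a general sampling law, so that it covers both the observations and their resamples.

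**Theorem 4 (Sampling approximation).** *Let $\mu'$ be a probability measure on $M$ with $\|\mu'-\mu\|_*\le C_1n^{-\gamma}$, where $C_1$ is fixed. Let $\tilde T$ be the combination (3) of the statistics $T=\hat\lambda_1+\cdots+\hat\lambda_k$, computed from independent draws $Y_1,\dots,Y_n$ with law $\mu'$. Then*

$$\bigg\|\tilde T-\Lambda(\mu')-\frac1n\sum_{i=1}^n\psi_\mu(Y_i)+\int\psi_\mu\,d\mu'\bigg\|_{L^2}\le Cn^{-(1+\gamma)/2}.$$

**Proof.** Let $\nu$ be the empirical measure of a block of size $m=n/l$. By Lemma S3.3, we have $\|\nu-\mu'\|_*\le Cn^{-\gamma}$ and $T=\Lambda(\nu)$, except on an event whose probability is smaller than any power of $1/n$. All quantities below are bounded by fixed powers of $n$, so this event contributes negligibly.

*The mean.* By Lemmas S3.1 and S6.3, there are bounded symmetric multilinear forms $F_j$, not depending on $m$, such that

$$\mathbb ET=\Lambda(\mu')+\sum_{j=1}^N\mathbb EF_j(\nu-\mu',\dots,\nu-\mu')+O(1/n).$$

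Here we used $N\gamma\ge1$ to bound the Taylor remainder.

Substitute $\nu-\mu'=m^{-1}\sum_i(\delta_{Y_i}-\mu')$ and expand. The map $y\mapsto\delta_y$ is continuous for $\|\cdot\|_*$, and $\mu'$ is the limit in this norm of its discretizations. So every bounded linear functional of $\delta_{Y_i}-\mu'$ has mean zero, and terms in which some index appears exactly once vanish in expectation. Grouping the other terms by the number $t$ of distinct indices gives

$$\mathbb EF_j(\nu-\mu',\dots,\nu-\mu')=\sum_{1\le t\le j/2}c_{jt}\,\frac{m(m-1)\cdots(m-t+1)}{m^j},$$

where $c_{jt}$ does not depend on $m$. This is a polynomial in $1/m=l/n$, of degree less than $N$ and without constant term. The weights in (3) sum to one and annihilate $l,l^2,\dots,l^{N-1}$. Therefore $\mathbb E\tilde T=\Lambda(\mu')+O(1/n)$.

*The variance.* Let $Z=T-\int\psi_\mu\,d\nu$. Replace one observation by an independent copy, and denote the new quantities by $Z'$ and $\nu'$. Outside a negligible event, the segment from $\nu$ to $\nu'$ lies within $Cn^{-\gamma}$ of $\mu$. Integrating the derivative of $\Lambda$ along this segment, and using Lemma S3.1, gives

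$$|Z-Z'|\le Cm^{-1}n^{\gamma/2}n^{-\gamma}.$$

The Efron–Stein inequality then yields $\operatorname{var}Z\le Cn^{-1-\gamma}$. Finally, $\tilde T-n^{-1}\sum_i\psi_\mu(Y_i)$ is a fixed linear combination of boundedly many such variables $Z$. ∎

### S3.1 Lemmas for sampling approximation

**Lemma S3.1.** *If the constant $r_0$ is small enough, then the following hold on the ball $\|\nu-\mu\|_*<r_0$ of complex measures. The projection $P_\nu$ has rank $k$. The function $\Lambda$ is bounded by $C$ and is holomorphic on every finite-dimensional affine slice. Moreover,*

$$\|\psi_\nu\|_\infty\le Cn^{\gamma/2},\qquad\|\psi_\nu-\psi_\mu\|_\infty\le Cn^{\gamma/2}\|\nu-\mu\|_*.$$

**Proof.** On each slice, $L_\nu$ is a holomorphic family of bounded operators on $C^1(M)$. By Lemma S5.4, the same is true of $P_\nu$. Its rank is thus constant, and equals $k$ by Theorem 3. It follows that $\Lambda$ is holomorphic. It is bounded because it is a sum of $k$ eigenvalues inside $\Gamma$.

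Lemma S5.4 gives $\|f_j\|^\#_{1,p_0}\le C$, and so Lemma S6.3 gives $\|P_\nu u_j-P_\mu u_j\|^\#_{1,p_0}\le C\|\nu-\mu\|_*$. By Lemma S5.2 and Theorem 3, after decreasing $r_0$, the matrices $G=G_\nu$, $G^{-1}$ and $H=H_\nu$ are bounded. Hence $f_1,\dots,f_k$ is a basis of the range of $P_\nu$. In this basis, $L_\nu$ has the matrix $B=G^{-1}H$, and $\Lambda(\nu)=\operatorname{tr}B$.

Differentiate $\operatorname{tr}(G^{-1}H)$ in the direction $\delta_y$, and put $E_{ij}=\mathcal M_\nu(\dot f_i,f_j)$. The derivatives of the $f_j$ contribute $E+E^\top$ to the derivative of $G$, and $EB+(EB)^\top$ to that of $H$. These contributions cancel in the trace, because $G^{-1}B^\top=BG^{-1}$. Only the derivatives of the forms remain, and so

$$\psi_\nu(y)=\operatorname{tr}\big(G^{-1}\dot H-G^{-1}\dot GG^{-1}H\big).\tag{S.4}$$

Writing $U_{ij}(x)=\int K\,Df_i\,Df_j\,\pi_\nu(dx')$, these derivatives are

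$$\begin{aligned}\dot H_{ij}&=(q_\nu^\kappa U_{ij})(y)+\kappa\int q_\nu^{\kappa-1}U_{ij}\,W(\cdot,y)\,d\nu,\\ \dot G_{ij}&=(q_\nu^{b-1}f_if_j)(y)+(b-1)\int q_\nu^{b-2}f_if_j\,W(\cdot,y)\,d\nu.\end{aligned}\tag{S.5}$$

By Lemma S5.2 and (S.1), both are at most

$$C\max_j\|f_j\|_{C^1}^2\le C\epsilon^{-2d/p_0}\le Cn^{\gamma/2}.$$

This bounds $\psi_\nu$. The last claim follows by applying Lemma S6.3 to $\nu\mapsto\psi_\nu(y)$. ∎

**Lemma S3.2.** *We have $\|\psi_\mu-\psi\|_2\le C\epsilon^{s/3}$.*

**Proof.** At $\nu=\mu$ we have $f_j=u_j-e_j$. Lemma S2.1 gives $\|e_j\|_{1,2}\le C\epsilon^s$, and Lemma S5.4 gives $\|e_j\|_{1,8}\le C$. By Hölder's inequality, $\|e_j\|_{1,4}\le C\epsilon^{s/3}$. Combining this with Lemma S5.1(i), we obtain

$$U_{ij}=2w\nabla u_i\cdot\nabla u_j,\qquad f_if_j=u_iu_j,$$

up to errors of order $\epsilon^{s/3}$ in $L^2(dx)$.

The integral operator with kernel $W$ is bounded on $L^2$, and it reproduces $C^s$ functions up to $O(\epsilon^s)$. Since $2(1+\kappa)\rho^\kappa w=a\rho^{a-1}$, the formulas (S.5) become

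$$\dot H_{ij}=a\rho^{a-1}\nabla u_i\cdot\nabla u_j,\qquad\dot G_{ij}=b\rho^{b-1}u_iu_j,$$

with errors of the same order. Substitute these into (S.4) and apply Theorem 3. ∎

**Lemma S3.3.** *In the setting of Theorem 4, the empirical measure $\nu$ of any block satisfies $\|\nu-\mu'\|_*\le Cn^{-\gamma}$ and $T=\Lambda(\nu)$ with probability at least $1-Cn^2\exp(-cn^\gamma)$.*

**Proof.** Let $t=n^{-\gamma}$. Use the Voronoi cells of a maximal separated set to partition $M$ into at most $Cn^2$ cells of diameter at most $t\epsilon$, so that each ball $B_x(2\epsilon)$ meets at most $Ct^{-d}$ cells. Since $\mu'$ is positive and $\|\mu'\|_*\le C$, these balls have $\mu'$-mass at most $C\epsilon^d$. By Bernstein's inequality, each cell $Q$ satisfies

$$\mathbb P\big(|\nu(Q)-\mu'(Q)|>t^{d+1}\epsilon^d\big)\le2\exp(-cn\epsilon^dt^{2d+2})=2\exp(-cn^\gamma).$$

Suppose that none of these events occurs. A test function in the definition of $\|\cdot\|_*$ varies by at most $Ct$ on each cell, and so $\|\nu-\mu'\|_*\le Ct$. By Lemma S5.2, the truncation in $q_i$ is then inactive.

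The functions vanishing on the support of $\nu$ form an invariant subspace for $L_\nu$. On it, $L_\nu$ is multiplication by $\epsilon^{-2}\deg_\nu/v_\nu\ge c\epsilon^{-2}$. On the quotient, $L_\nu$ is the matrix (2) with repeated points merged. The additional eigenvalues caused by repeated points are values of the same multiplier. Thus $L_\nu$ and $\hat L$ have the same eigenvalues inside $\Gamma$, with the same algebraic multiplicities. There are $k$ of them by Lemma S3.1, and so they are $\hat\lambda_1,\dots,\hat\lambda_k$. ∎

## S4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Apply Theorem 4 with $\mu'=\mu$. By Theorem 3, replacing $\Lambda(\mu)$ with $\lambda_1+\cdots+\lambda_k$ costs $Cn^{-2s\beta}$. By Lemma S3.2, replacing $\psi_\mu$ with $\psi$ in the centered sample mean costs $Cn^{-1/2-s\beta/3}$ in $L^2$. Taking the difference of the two partial sums completes the proof. ∎

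**Proof of Theorem 2.** The function $\psi$ is bounded. Hence Theorem 1 and Lemma S6.4 give the normal approximation for $\sqrt n(\tilde\theta-\theta)$.

Let $\mu_n$ be the empirical measure of the observations. By Lemma S3.3, Lemma S3.2 and Markov's inequality, the following hold for both partial sums with probability at least $1-Cn^{-c}$:

- $\|\mu_n-\mu\|_*\le Cn^{-\gamma}$, and the plain estimate equals $\Lambda(\mu_n)$;
- $\int(\psi_\mu-\psi)^2d\mu_n\le n^{-s\beta/3}$.

With the same probability, the sample variance of $\psi(X_1),\dots,\psi(X_n)$ is within $n^{-1/4}$ of $\operatorname{var}\psi(X_1)$.

On this event, apply Theorem 4 conditionally with $\mu'=\mu_n$. It follows that $\sqrt n(\tilde\theta^\star-\hat\theta_1)$ differs from $n^{-1/2}\sum_i(\psi(X_i^\star)-\int\psi\,d\mu_n)$ by at most $Cn^{-c}$ in conditional $L^2$ norm. Lemma S6.4 and a comparison of the two normal laws finish the proof. ∎

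## S5. Proof of Technical Lemmas

**Lemma S5.1.** *Let $F,F'$ be bounded in $C^s$, let $f,g$ be bounded in $C^{s+1}$, and let $\phi\in C^1$. Then the following hold, uniformly in $x$.*

*(i) $\int W(x,y)F(y)\,dy=F(x)+O(\epsilon^s)$, and $\int K\,Df\,Dg\,w(y)\,dy=2w\nabla f\cdot\nabla g\,(x)+O(\epsilon^s)$.*

*(ii) $\iint W(x,y)F(y)F'(x)\,dx\,dy=\int FF'+O(\epsilon^{2s})$, and $\mathcal E_0(f,g)=\int\rho^a\nabla f\cdot\nabla g+O(\epsilon^{2s})$.*

*(iii) $\mathcal E_0(f,\phi)=\int\rho^a\nabla f\cdot\nabla\phi+O(\epsilon^s\|\nabla\phi\|_1)$.*

*(iv) For each fixed $j$, $\ \epsilon^{-1}w(x)\int K\,Du_j\,w(y)\,dy=\lambda_j\rho^bu_j(x)+O(\epsilon^{s-1})$.*

**Proof.** Work locally in $x$, and apply the Morse lemma with parameters to $v\mapsto|\exp_x(v)-x|^2$. This gives a smooth map $\Phi(x,v)$, defined for small $v\in\mathbb R^d$, such that $|\Phi(x,v)-x|=|v|$ and $\partial_v\Phi(x,0)$ is an isometry. Substitute $y=\Phi(x,\epsilon h)$. The Jacobian is a smooth function of $(x,\epsilon h)$ that equals one at $h=0$, apart from the factor $\epsilon^d$. Also,

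$$Df(x,y)=-\int_0^1df\big(\Phi(x,t\epsilon h)\big)\,\partial_v\Phi(x,t\epsilon h)\,h\,dt.$$

The two integrals in (i) take the forms

$$\int\omega(h)I(\epsilon h)\,dh\qquad\text{and}\qquad\sum_{i,j}\int\eta(h)h_ih_jI_{ij}(\epsilon h)\,dh,\tag{S.6}$$

where $I$ and $I_{ij}$ are bounded in $C^s$. A Taylor expansion and Assumption 2 leave only the values at zero, with error $O(\epsilon^s)$. This proves (i).

For (ii) and (iii), integrate over $x$ as well, using a partition of unity. We again obtain expressions of the form (S.6). Now $I$ and $I_{ij}$ are finite sums of averages, over parameters $t_l\in[0,1]$, of functions

$$J(v)=\int\chi(x,v)\prod_{l=1}^4F_l\big(\Phi(x,t_lv)\big)\,dx.$$

Here $\chi$ is smooth and compactly supported in a chart. Each $F_l$ is one of $1,F,F',w$, or a partial derivative of $f$, $g$ or $\phi$.

For small $v$ and any chosen $l$, the substitution $x'=\Phi(x,t_lv)$ is a diffeomorphism, and it removes $v$ from the factor $F_l$. Choosing the factor that comes from $\phi$ shows that $\|J\|_{C^s}\le C\|\nabla\phi\|_1$. This proves (iii).

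For (ii), all four factors are in $C^s$. Take Littlewood–Paley decompositions $F_l=\sum_{j\ge0}F_{l,j}$, with $\|F_{l,j}\|_{C^m}\le C_m2^{j(m-s)}$ for all integers $m\ge0$. Consider a product of pieces whose indices, after relabeling, satisfy $j_1\ge j_2\ge j_3\ge j_4$. Remove $v$ from the first factor. The $C^m$ norm of the resulting integral is then at most

$$C_m2^{mj_2-s(j_1+j_2+j_3+j_4)}.$$

Summing over the other indices with $j_2=j$ fixed gives $J=\sum_jJ_j$, where $\|J_j\|_{C^m}\le C_m2^{j(m-2s)}$. As $2s$ is not an integer, $J$ is bounded in $C^{2s}$. A Taylor expansion in (S.6) proves (ii).

The left side of (iv) has the form $\epsilon^{-1}\sum_i\int\eta(h)h_iI_i(\epsilon h)\,dh$, with $I_i$ bounded in $C^s$. If $s<1$, this is $O(\epsilon^{s-1})$, which suffices. If $s>1$, it equals $2\sum_i\partial_iI_i(0)+O(\epsilon^{s-1})$. Its integral against any smooth $\phi$ is $\mathcal E_0(u_j,\phi)$. Letting $\epsilon\to0$ in (iii) therefore identifies the leading term as $\lambda_j\rho^bu_j$. ∎

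**Lemma S5.2.** *Let $\sigma,\sigma'$ be complex measures, let $f,g\in C^1$, and let $1<p<\infty$.*

*(i) If $g$ is supported in a ball of radius $O(\epsilon)$, then $|\int g\,d\sigma|\le C\epsilon^d\|\sigma\|_*\sup(|g|+\epsilon|\nabla g|)$. In general,*
$$\Big|\int fg\,d\sigma\Big|\le C\|\sigma\|_*\|f\|^\#_{0,p}\|g\|^\#_{0,p'}.$$

*(ii) The function $U(x)=\int K\,Df\,Dg\,\sigma(dy)$ satisfies*
$$|U(x)|+\epsilon|\nabla U(x)|\le C\|\sigma\|_*\sup_{B_x(2\epsilon)}|\nabla f|\sup_{B_x(2\epsilon)}|\nabla g|,$$
*and $|\int U\,d\sigma'|\le C\|\sigma\|_*\|\sigma'\|_*\|f\|^\#_{1,p}\|g\|^\#_{1,p'}$.*

*(iii) Suppose that $\Delta=\|\nu-\mu\|_*+\epsilon^{s\wedge1}$ is sufficiently small. Then $q_\nu=\rho+O(\Delta)$ and $\deg_\nu=w\int\eta+O(\Delta)$. Both functions have gradients of order $1/\epsilon$, and*
$$\|\pi_\nu-w\,dx\|_*+\|\tau_\nu-\rho^bdx\|_*\le C\Delta.$$

**Proof.** Part (i) follows from a smooth partition of unity at scale $\epsilon$ and Hölder's inequality.

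For (ii), apply (i) in the variable $y$ to $K\,Df\,Dg$ and to $\epsilon\nabla_x(K\,Df\,Dg)$. Only first derivatives of $f$ and $g$ occur, since $\epsilon\nabla_xDf=\nabla f(x)$ does not depend on $y$. The same partition of unity in $x$ gives the bound on $\int U\,d\sigma'$.

For (iii), apply (i) to $W(x,\cdot)$ and $\epsilon\nabla_xW(x,\cdot)$, and use Lemma S5.1(i). This gives the claims about $q_\nu$. Next, write

$$\pi_\nu-w\,dx=q_\nu^\kappa(\nu-\mu)+(\rho q_\nu^\kappa-w)\,dx.$$

Both terms have norm $O(\Delta)$, and $\tau_\nu$ is treated in the same way. The claims about $\deg_\nu$ follow by applying (i) to $K(x,\cdot)$ and $\epsilon\nabla_xK(x,\cdot)$. ∎

The next estimate is proved by the classical method of freezing coefficients.

**Lemma S5.3.** *Fix $2\le p<\infty$. For small $\epsilon$ and all $f\in C^1(M)$,*

$$[f]_p\le C\Big(\|f\|_p+\sup_{\|\phi\|_{1,p'}\le1}|\mathcal E_0(f,\phi)|\Big).$$

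**Proof.** First consider $\mathbb R^d$ with $w=1$, and denote the form by $\mathcal E_{\mathbb R}$. Its symbol is $\epsilon^{-2}\Upsilon(\epsilon\xi)$. For $1\le\Theta\le1/\epsilon$, let $R$ be the Fourier multiplier $(\Theta^2+\epsilon^{-2}\Upsilon(\epsilon\xi))^{-1}$, and let $D_hf=(f(\cdot+\epsilon h)-f)/\epsilon$.

We claim that $D_hRD_{h'}$ and $\Theta RD_{h'}$ are bounded on $L^{p'}$, uniformly in $\epsilon$, $\Theta$ and $|h|,|h'|\le1$. After rescaling, with $t=\Theta\epsilon$, their symbols are

$$\frac{(e^{ih\cdot\xi}-1)(e^{ih'\cdot\xi}-1)}{t^2+\Upsilon(\xi)}\qquad\text{and}\qquad\frac{t\,(e^{ih'\cdot\xi}-1)}{t^2+\Upsilon(\xi)}.$$

Split these with a smooth cutoff. On $|\xi|\le2$, Assumption 2 gives $\Upsilon\asymp|\xi|^2$, and Lemma S6.2 applies uniformly. On $|\xi|\ge1$, the function $(t^2+\Upsilon)^{-1}$ is a constant plus a function whose derivatives decay rapidly, uniformly in $t$. The numerators correspond to bounded combinations of translations. This proves the claim.

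For compactly supported $f$, define

$$\phi=R\int_{|h|\le1}D_{-h}\big(|D_hf|^{p-2}\overline{D_hf}\big)\,dh.$$

Then $[f]_p^p=\mathcal E_{\mathbb R}(f,\phi)+\Theta^2\int f\phi$, and the claim gives $[\phi]_{p'}+\Theta\|\phi\|_{p'}\le C[f]_p^{p-1}$. After normalizing, we have a function $\phi$ such that

$$[\phi]_{p'}+\Theta\|\phi\|_{p'}\le1,\qquad[f]_p\le C_0|\mathcal E_{\mathbb R}(f,\phi)|+C_0\Theta\|f\|_p,$$

where $C_0$ does not depend on $\Theta$.

Now take normal coordinates on a ball of radius $3r$ about $x_0\in M$. Let $\zeta$ be a cutoff that equals one up to radius $r$ and vanishes beyond radius $2r$. Apply the last display to $\zeta f$. In these coordinates, the kernels of $\mathcal E_0$ and $w(x_0)^2\mathcal E_{\mathbb R}$ differ by at most $Cr^{s\wedge1}\epsilon^{-d}1\{|x-y|\le2\epsilon\}$. The resulting error is at most $Cr^{s\wedge1}[\zeta f]_p$. Fix $r$ small enough to absorb it.

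Next, we have the identity

$$D(\zeta f)\,D\phi-Df\,D(\zeta\phi)=D\zeta\,\big(f(y)D\phi-\phi(y)Df\big).$$

It implies that

$$|\mathcal E_0(\zeta f,\phi)-\mathcal E_0(f,\zeta\phi)|\le C_r\big(\|f\|_p+\Theta^{-1}[f]_p\big).$$

Also, $\|\zeta\phi\|_{1,p'}\le C_r$. Sum over a finite cover of $M$, and then fix $\Theta$ large enough to absorb the term $\Theta^{-1}[f]_p$. ∎

**Lemma S5.4.** *Fix $2\le p<\infty$. There is a constant $r_0>0$ such that the following holds for small $\epsilon$. Let $\nu$ be a complex measure with $\|\nu-\mu\|_*<r_0$. Let $|z|\le\ell+2$, with $|z-\lambda_j|\ge1/(4A)$ for all $j$. Then $L_\nu-z$ is invertible on $C^1(M)$, and*

$$\|(L_\nu-z)^{-1}g\|^\#_{1,p}\le C\|g\|^\#_{0,p}.$$

*Moreover, $P_\nu$ has finite rank.*

**Proof.** Let $f\in C^1$, put $F=L_\nu f$, and let $\Delta$ be as in Lemma S5.2.

*Step 1: the scale $\epsilon$.* For $x\in B_{x_0}(\epsilon)$, the definition of $L_\nu$ gives

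$$f(x)-f(x_0)=\frac1{\deg_\nu(x)}\Big(\int K(x,y)\big(f(y)-f(x_0)\big)\pi_\nu(dy)+\epsilon^2v_\nu(x)F(x)\Big).$$

Differentiate in $x$, and split $\pi_\nu$ into $w\,dy$ and $\pi_\nu-w\,dy$. By Lemma S5.2, $(\nabla f)^\#(x_0)$ is at most a constant times

$$\epsilon^{-d}\int_{B_{x_0}(2\epsilon)}|Df(x_0,y)|\,dy+\Delta\sup_{B_{x_0}(4\epsilon)}|\nabla f|+\epsilon F^\#(x_0)+\epsilon^2(\nabla F)^\#(x_0).$$

Take $L^p$ norms and absorb the term containing $\Delta$. With (S.1), this yields

$$\|f\|^\#_{1,p}\le C\big([f]_p+\|f\|_p+\epsilon\|F\|^\#_{0,p}\big).$$

*Step 2: larger scales.* Let $\|\phi\|_{1,p'}\le1$. Since $\mathcal E_\nu(f,S\phi)=\mathcal M_\nu(F,S\phi)$, Lemma S5.2 and (S.2) give

$$|\mathcal E_0(f,S\phi)|\le C\big(\|F\|^\#_{0,p}+\Delta\|f\|^\#_{1,p}\big).$$

The same bound holds for $\mathcal E_0(f,\phi-S\phi)$. Indeed, this quantity is the integral of $(\phi-S\phi)w$ against

$$\epsilon^{-1}\int K\,Df\,w(y)\,dy=v_\nu F+O\Big(\Delta\epsilon^{-1}\sup_{B_x(2\epsilon)}|\nabla f|\Big),$$

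and $\|\phi-S\phi\|_{p'}\le C\epsilon$. Combining Lemma S5.3 with Step 1, we obtain

$$\|f\|^\#_{1,p}\le C\big(\|F\|^\#_{0,p}+\|f\|_p\big).$$

Now put $g=F-zf$. Use (S.1), together with the inequality $\|f\|_p\le t\|\nabla f\|_p+C_t\|f\|_2$ for small fixed $t$. This gives

$$\|f\|^\#_{1,p}\le C\big(\|g\|^\#_{0,p}+\|f\|_2\big).$$

*Step 3: the low frequencies.* For every $j$, we have $\mathcal E_\nu(f,u_j)-z\mathcal M_\nu(f,u_j)=\mathcal M_\nu(g,u_j)$. By Lemmas S5.1(iii) and S5.2, the left side differs from $(\lambda_j-z)\langle f,u_j\rangle$ by at most $C_j\Delta\|f\|^\#_{1,p}$. Hence

$$|\langle f,u_j\rangle|\le C_j\big(\|g\|^\#_{0,p}+\Delta\|f\|^\#_{1,p}\big).$$

Insert this into (S.7). Choosing first $j_0$ large, and then $r_0$ and $\epsilon$ small, gives $\|f\|^\#_{1,p}\le C\|g\|^\#_{0,p}$.

In particular, $L_\nu-z$ is injective. For every $|z|\le\ell+2$, it is also the sum of an invertible multiplication operator and a compact operator on $C^1(M)$. It is therefore Fredholm of index zero. This gives the invertibility, and shows that the spectrum inside $\Gamma$ consists of finitely many eigenvalues of finite multiplicity. ∎

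## S6. Background Results

**Lemma S6.1** (Schauder estimates and the min–max principle; Gilbarg and Trudinger, 2001, Chapters 6 and 8). *Under Assumption 1, $\|u_j\|_{C^{s+1}}\le C_j$. Also, $\lambda_j$ lies between two fixed positive multiples of the $j$th Laplace–Beltrami eigenvalue of $M$. Expanding in eigenfunctions gives, for all $f\in C^1$ and $j_0\ge1$,*

$$\|f\|_2\le C\sum_{j\le j_0}|\langle f,u_j\rangle|+C\lambda_{j_0+1}^{-1/2}\|\nabla f\|_2.\tag{S.7}$$

**Lemma S6.2** (Mikhlin's theorem). *Suppose that $|\partial^\alpha m(\xi)|\le B|\xi|^{-|\alpha|}$ for all $|\alpha|\le d+1$ and $\xi\ne0$. Then the Fourier multiplier $m$ has norm at most $C_{d,p}B$ on $L^p(\mathbb R^d)$, for $1<p<\infty$.*

**Lemma S6.3** (Cauchy estimates; Mujica, 1986, Chapter II). *Let $F$ map the ball $\|x-x_0\|<r$ of a complex normed space into a Banach space. Suppose that $\|F\|\le B$, and that $F$ is holomorphic on every finite-dimensional affine slice. Then $\|F(x)-F(x_0)\|\le2B\|x-x_0\|/r$. If $\|x-x_0\|\le r/2$, there are bounded symmetric $j$-linear maps $F_j$ such that*

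$$F(x+y)=F(x)+\sum_{j\ge1}F_j(y,\dots,y)\qquad\text{for }\|y\|<r/2,$$

*and $\|F_j(y,\dots,y)\|\le B(2\|y\|/r)^j$ for all $y$.*

**Lemma S6.4** (Berry–Esseen bound with a remainder). *Let $V$ be the standardized sum of $n$ i.i.d. variables that are bounded by $C$ and have variance at least $c$. For any random variable $R$, the Kolmogorov distance between $V+R$ and $N(0,1)$ is at most $C'(n^{-1/2}+\|R\|_{L^2}^{2/3})$.*

This follows from the Berry–Esseen theorem and Chebyshev's inequality at level $\|R\|_{L^2}^{2/3}$.

**Lemma S6.5** (Efron–Stein inequality). *Let $Z$ be a square-integrable function of $m$ independent variables, and let $Z_i'$ be its value after the $i$th variable is replaced by an independent copy. Then $\operatorname{var}Z\le\frac12\sum_{i=1}^m\mathbb E(Z-Z_i')^2$.*
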